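\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=2cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\row}{\mathrm{Row}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RZ}{\mathbb{R}\mathcal{Z}}

\title{Real toric manifolds without quasitoric lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $n\ge4$ there is a simple $n$-polytope which supports a small cover but no quasitoric manifold.
This answers the lifting problem of L\"u in the negative, and the bound on the dimension is sharp.
The small covers are aspherical real toric varieties, obtained by averaging over a finite group which preserves the kernel of a mod $2$ characteristic matrix.
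As applications, we show that the real and complex Buchstaber numbers of a simple $n$-polytope can differ by an amount linear in $n$,
and we construct a small cover which is not homotopy equivalent to the real locus of any quasitoric manifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Davis and Januszkiewicz \cite{DJ} introduced two topological counterparts of non-singular projective toric varieties, each encoded by a simple $n$-polytope and a characteristic matrix.
A matrix over $\Z$ gives a \emph{quasitoric manifold} of dimension $2n$, and a matrix over $\Z_2$ gives a \emph{small cover} of dimension $n$.
Every quasitoric manifold has a conjugation whose fixed point set, the \emph{real locus}, is the small cover defined by reducing the matrix modulo $2$.

The \emph{lifting problem}, posed by L\"u in 2011 (see \cite{CP,CJV}), asks whether every small cover arises in this way;
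that is, whether every mod $2$ characteristic matrix of a simple polytope is the reduction of an integral one.
The answer is affirmative for $n\le 3$.
For polytopes with $m$ facets, it was proved to be affirmative by Choi and Park \cite{CP} when $m\le n+3$, and by Choi, Jang and Vall\'ee \cite{CJV} when $m\le n+4$.
In the other direction, Ayzenberg \cite{Ayz} showed that the analogous statement fails for the complex of all linearly independent subsets of $\Z_2^4$; see \cite{Sun,BV} for further results on such \emph{universal complexes}.
These complexes are far from being spheres, and, to our knowledge, the problem for polytopes has remained open in every dimension $n\ge 4$.
In this paper, we solve it in all these dimensions.

Our construction can be phrased in the framework of Cho, Choi and Kaji \cite{CCK} for finite group actions on real toric spaces.
They observed that a symmetry of the underlying simplicial complex has only to preserve the kernel of the mod $2$ characteristic matrix; it need not act on any lattice.
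Their applications concern Weyl groups, which do act on a lattice.
The same kernel condition holds for $\GL_n(\Z_2)$, and we use the symmetry to separate the prime $2$ from the prime $3$.
Moving a simplex by the group keeps it non-singular modulo $2$, whereas a suitable move makes it singular for a fixed proportion of any given collection of matrices modulo $3$.
In Section~\ref{sec:averaging}, we show that a convex polytope has room for so many of these moves that no matrix modulo $3$ survives (Theorem~\ref{thm:transfer}).

In Section~\ref{sec:universal}, we apply this to the universal complexes.
For every $n\ge4$, we obtain a flag simple $n$-polytope which supports a small cover but no quasitoric manifold at all (Theorem~\ref{thm:lifting}).
The failure persists if we allow a larger torus.
Precisely, the real Buchstaber number of a simple $n$-polytope can exceed the complex one by more than $d$ whenever $n\ge 26d+19$ (Theorem~\ref{thm:gap}).
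We know of no earlier polytope for which the two numbers differ (see \cite{Ero} for a survey).

In Section~\ref{sec:wedge}, we forget the group action and the polytope.
We construct a small cover whose mod $2$ cohomology ring already distinguishes it from the real loci of all quasitoric manifolds (Theorem~\ref{thm:homotopy}).

Several ingredients come from combinatorics.
Replacing a complex by a sparse one with the same colouring obstruction is the idea of the sparse incomparability lemma (see \cite{FV}), and colouring obstructions for embedded complexes were studied by Lee and Nevo \cite{LN}.
Our level-by-level count is modelled on the argument of Chen, Pach, Szegedy and Tardos \cite{CPST} for axis-parallel rectangles.
Convexity comes from the polytopal realization of Scarf complexes \cite{BHS,BPS}.

Throughout the paper, $\Z_p$ denotes the field with $p$ elements, $[m]=\{1,\ldots,m\}$, and all fans are rational and complete.

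\section{Finite group averaging on real toric spaces}\label{sec:averaging}
In this section, we first recall the terminology of \cite{DJ} and \cite{CCK}.
Then, we explain how to pass from a symmetric real toric space, which need not be a manifold, to a small cover.

Let $K$ be a simplicial complex on $[m]$, and let $A$ be $\Z$ or $\Z_p$.
An $r\times m$-matrix over $A$ is a \emph{non-singular characteristic matrix} of $K$ if the columns indexed by any simplex form part of a basis of $A^r$.
We also regard it as a map $[m]\to A^r$.
Non-singularity is preserved by reduction modulo $p$ and by adding zero rows.
If $K$ has such a matrix with $r$ rows, then the link of a simplex $\tau$ has one with $r-|\tau|$ rows, obtained by dividing out the columns indexed by $\tau$.

The \emph{real moment-angle complex} $\RZ_K$ consists of the points $x\in[-1,1]^m$ such that $\{i\mid |x_i|<1\}\in K$.
The group $\Z_2^m$ acts on it by changing signs, and a matrix $\Lambda$ over $\Z_2$ defines the \emph{real toric space}
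\[
M^\R(K,\Lambda)=\RZ_K/\ker\Lambda .
\]
Suppose that $K$ is dual to the boundary of a simple $n$-polytope $P$.
The small covers over $P$ are the spaces $M^\R(K,\Lambda)$ for which $\Lambda$ is non-singular with $n$ rows,
and $P$ supports a quasitoric manifold if and only if $K$ has a non-singular characteristic matrix over $\Z$ with $n$ rows \cite{DJ}.
If $K$ is \emph{flag}, that is, if pairwise adjacent vertices always form a simplex, then the small covers over $P$ are aspherical \cite{Davis}.

A simplicial fan in $\R^n$ determines a pair $(K,\Lambda)$, where $K$ is its underlying complex and the columns of $\Lambda$ are the primitive generators of the rays modulo $2$.
As in \cite{CCK}, we allow the fan to be singular.
The \emph{multiplicity} of a maximal cone is the absolute value of the determinant of its primitive generators, so $\Lambda$ is non-singular exactly when all multiplicities are odd.
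If, in addition, the fan is projective, then its real toric variety $M^\R(K,\Lambda)$ is a small cover.

Finally, let $G$ be a group permuting the columns of an $n\times m$-matrix $\Lambda$ over $\Z_2$, with permutation matrices $P_g$.
By \cite[Theorem~2.1]{CCK}, $G$ preserves $\ker\Lambda$ if and only if each $g\in G$ satisfies
\begin{equation}\label{eq:sym}
\Lambda P_g^{-1}=A_g\Lambda \tag{$\ast$}
\end{equation}
for some $n\times n$-matrix $A_g$.
When $\Lambda$ has rank $n$, the matrix $A_g$ is invertible.
Hence, if the columns indexed by $\sigma$ form a basis, so do those indexed by $g\sigma$.

We prepare two lemmas.
The first one places prescribed simplices on the boundary of a polytope.
It is a form of the construction in \cite{BHS,BPS}, and we include the short proof.

\begin{dfn}
Let $X$ be a finite set with linear orders $<_1,\ldots,<_n$.
An $n$-element subset $\sigma$ of $X$ is \emph{exposed} if its elements can be numbered $v_1,\ldots,v_n$ so that
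\begin{enumerate}
\item $v_i$ is the largest element of $\sigma$ with respect to $<_i$, for every $i$;
\item every $x\in X\setminus\sigma$ satisfies $x>_i v_i$ for some $i$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:scarf}
If $|X|>n$, then $X$ can be placed in $\R^n$ so that its convex hull is a simplicial $n$-polytope and every exposed subset is the vertex set of a facet.
\end{lem}
\begin{proof}
Let $h_i(x)\in\{1,\ldots,|X|\}$ be the position of $x$ in the order $<_i$, and place $x$ at $(t^{h_1(x)},\ldots,t^{h_n(x)})$ for a large $t$.
Let $\{v_1,\ldots,v_n\}$ be exposed, and divide the $i$th coordinate by $t^{h_i(v_i)}$ for each $i$.
By (1), the point $v_i$ tends to the standard basis vector $\e_i$ as $t\to\infty$.
Hence, these $n$ points span a hyperplane $\sum c_iy_i=1$, where every $c_i$ tends to $1$.
Any other point has positive coordinates, one of which is at least $t$ by (2).
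For large $t$, it therefore satisfies $\sum c_iy_i>1$.
We fix $t$ large enough for all exposed subsets.
The inequalities are strict, so they persist when the points are moved slightly into general position.
\end{proof}

The second lemma extends a mod $2$ characteristic matrix from a subcomplex to a whole polytope.
It follows the usual resolution of toric singularities \cite[\S11.1]{CLS}, but leaves the cones of odd multiplicity unresolved.

\begin{lem}\label{lem:resolution}
Let $L$ be a flag subcomplex of the boundary of a simplicial $n$-polytope $Q$, and let $\lambda$ be a non-singular characteristic matrix of $L$ over $\Z_2$ with $n$ rows.
Then, there is a projective simplicial fan in $\R^n$, with associated pair $(K,\Lambda)$, such that $K$ is flag and contains $L$, and $\Lambda$ is non-singular and extends $\lambda$.
\end{lem}
\begin{proof}
Put the origin in the interior of $Q$, and extend $\lambda$ to the remaining vertices of $Q$ by arbitrary non-zero values.
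For a large number $t$ and each vertex $v$, choose $w_v\in\Z^n$ which reduces to $\lambda(v)$ and differs from $tv$ by at most $1$ in each coordinate.
Since $Q$ is simplicial, the points $w_v$ are the vertices of a polytope with the same boundary complex as $Q$ and with the origin in its interior.
The cones over its faces form a projective simplicial fan.
As $\lambda(v)\ne0$, the vector $w_v$ is an odd multiple of a primitive vector $u_v$, and $u_v$ also reduces to $\lambda(v)$.

For a simplex $\tau$ with $|\tau|\ge2$, write $\sum_{v\in\tau}u_v=c\,u$, where $u$ is primitive and $c$ is a positive integer.
By \emph{subdividing $\tau$} we mean the star subdivision of the fan at $u$.
The new fan is again projective \cite[Proposition~11.1.6]{CLS}.
Each maximal cone containing $\tau$, say of multiplicity $\mu$, is replaced by $|\tau|$ cones of multiplicity $\mu/c$, and the cones not containing $\tau$ are unchanged.
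In particular, $L$ is untouched if $\tau\notin L$.

Suppose that some maximal cone has even multiplicity.
Then, it has a non-empty face $\tau$ whose generators add up to zero modulo $2$.
We have $|\tau|\ge2$ and $\tau\notin L$, and the corresponding $c$ is even.
Since $n2^{-n}<1$, subdividing $\tau$ strictly decreases the positive integer $\sum\mu^n$, where the sum is over all maximal cones.
After finitely many steps, we reach a fan all of whose multiplicities are odd.
Let $K_1$ be its underlying complex.

Now subdivide all simplices of $K_1$ of positive dimension which are not in $L$, in order of decreasing dimension.
Each new multiplicity divides an old one, and hence is odd.
The resulting complex $K$ is the barycentric subdivision of $K_1$ relative to $L$.
Its simplices are the sets
\[
\rho\cup\{b_{\tau_1},\ldots,b_{\tau_k}\},\qquad \rho\in L,\quad \tau_i\in K_1\setminus L,\quad \rho\subset\tau_1\subset\cdots\subset\tau_k,
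\]
where $b_\tau$ is the barycentre of $\tau$ and $\rho$ may be empty.
In a set of pairwise adjacent vertices of $K$, those belonging to $L$ form a simplex $\rho$ because $L$ is flag, and the others correspond to a chain of simplices containing $\rho$.
Therefore, $K$ is flag.
\end{proof}

\begin{ex}
The fan in $\R^2$ with rays $(1,0)$, $(-1,3)$ and $(-1,-2)$ has multiplicities $3$, $5$ and $2$.
The first stage of the proof adds only the ray $(0,-1)$, and gives
\[
\Lambda=\begin{pmatrix}1&1&1&0\\0&1&0&1\end{pmatrix}.
\]
The real toric variety is the Klein bottle, while the complex one keeps two singular points.
\end{ex}

We now state the main theorem of this section.

\begin{thm}\label{thm:transfer}
Let $n\ge4$.
Let $\Lambda_0$ be a matrix over $\Z_2$ with $n$ rows and with columns indexed by a finite set $\Omega$, and suppose that the columns indexed by $\sigma_0\subset\Omega$ form a basis of $\Z_2^n$.
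Let $G$ be a group of permutations of $\Omega$ which preserves $\ker\Lambda_0$, and let $K_0$ be the simplicial complex whose facets are the sets $g\sigma_0$ for $g\in G$.

Let $p$ be a prime and $r$ a positive integer, and assume that $K_0$ has no non-singular characteristic matrix over $\Z_p$ with $r$ rows.
Then, there is a projective simplicial fan in $\R^n$ whose pair $(K,\Lambda)$ has the following properties:
\begin{enumerate}
\item $\Lambda$ is non-singular;
\item $K$ is flag and has three pairwise disjoint facets;
\item $K$ has no non-singular characteristic matrix over $\Z_p$ with $r$ rows.
\end{enumerate}
\end{thm}
\begin{proof}
Put $b=n+1$, and fix an integer $N>rb\,|\Omega|\,|G|\log p$.
Let $X=[b^N]\times\Omega$.
We call $\omega$ the \emph{label} of the point $(t,\omega)\in X$.
We fix a linear order on $\Omega$ and order $X$ lexicographically; this order is called the \emph{height}.
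A \emph{packet} is a subset of $X$ which contains exactly one point with each label.

\medskip
\noindent\emph{Construction of a complex $L$.}
We assign to each point of $X$ an \emph{address}, which is a word of length $N$ in the alphabet $[b]$, one letter at a time.
For a word $\alpha$ of length $j$, let $X_\alpha$ be the set of points whose address begins with $\alpha$.
We maintain the following condition, which is clear for $j=0$:
\begin{equation}\label{eq:packets}
\text{$X_\alpha$ is a union of $b^{N-j}$ packets, each lying entirely below the next.}
\end{equation}

Suppose that $j<N$ letters have been assigned.
Divide the packets of each $X_\alpha$ into groups of $b$ consecutive ones, and call the union of a group a \emph{block of level $j$}.
There are $b^{N-1}$ blocks of level $j$ in all.
In each block, we do the following.
\begin{itemize}
\item Let $T$ be the lowest packet of the block.
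Choose $g\in G$, and \emph{select} the set $\sigma\subset T$ of points whose labels belong to $g\sigma_0$.
\item Give the letters $1,\ldots,n$ bijectively to the points of $\sigma$, so that the highest point receives $2$ and the lowest receives $3$.
Give the letter $n+1$ to all points of $T\setminus\sigma$.
\item For each label, one point of the block with this label has now received a letter.
Give the other $n$ letters bijectively to the other $n$ points of the block with this label.
\end{itemize}
The points of a block which receive a given letter form a packet, so \eqref{eq:packets} holds for words of length $j+1$.
Let $L$ be the simplicial complex whose facets are the $Nb^{N-1}$ selected sets.
Assign to each vertex the column of $\Lambda_0$ indexed by its label.
By \eqref{eq:sym}, this is a non-singular characteristic matrix of $L$ over $\Z_2$, no matter how the elements $g$ are chosen.

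\medskip
\noindent\emph{Choice of the group elements.}
We treat the blocks one after another, in order of increasing level.
Say that a map $c\colon X\to\Z_p^r$ \emph{survives} if its values on each set selected so far are linearly independent.
Consider the next block, and identify its lowest packet $T$ with $\Omega$ by the labels.
By the assumption on $K_0$, for every surviving $c$ there is $g\in G$ such that the values of $c$ on $g\sigma_0\subset T$ are dependent.
Averaging over $G$, we find a single $g$ for which this happens for a proportion at least $1/|G|$ of the surviving maps.
We choose this $g$.
At the end, the number of surviving maps is at most
\[
p^{\,r|\Omega|b^N}\left(1-\frac1{|G|}\right)^{Nb^{N-1}}
\le \exp\left(b^{N-1}\Bigl(rb\,|\Omega|\log p-\frac{N}{|G|}\Bigr)\right)<1 .
\]
Hence, $L$ has no non-singular characteristic matrix over $\Z_p$ with $r$ rows.

\medskip
\noindent\emph{The complex $L$ lies on a polytope.}
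We define $n$ linear orders on $X$.
Let $<_2$ be the height, and $<_3$ its reverse.
For $i\ne2,3$, let $<_i$ compare addresses lexicographically, with ties broken arbitrarily, where the alphabet is ordered
\begin{itemize}
\item in the usual way if $i=n$,
\item in the reverse way if $i=1$,
\item in any way which makes $i$ the largest letter if $4\le i\le n-1$.
\end{itemize}
Here we use that $1,2,3$ and $n$ are distinct.

Let $\sigma\subset T\subset X_\alpha$ be selected at level $j$, where $\alpha$ has length $j$, and let $v_i\in\sigma$ be the point which receives the letter $i$ at this level.
Then, $v_i$ is the largest element of $\sigma$ with respect to $<_i$.
Let $x\in X\setminus\sigma$.
If $x\notin X_\alpha$, the first $j$ letters of its address differ from $\alpha$, so $x>_nv_n$ or $x>_1v_1$.
If $x\in X_\alpha\setminus T$, then $x$ lies above or below the whole of $T$ by \eqref{eq:packets}, so $x>_2v_2$ or $x>_3v_3$.
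If $x\in T\setminus\sigma$, it receives the letter $n+1$, so $x>_nv_n$.
Thus, $\sigma$ is exposed.
By Lemma~\ref{lem:scarf}, $L$ is a subcomplex of the boundary of a simplicial $n$-polytope.

\medskip
\noindent\emph{The complex $L$ is flag.}
Let $C$ be a set of at least two pairwise adjacent vertices of $L$.
Among the selected sets containing two points of $C$, take one, say $\sigma$, of the least level $j$, and let $x,y\in C\cap\sigma$ be distinct.
Suppose that there is $z\in C\setminus\sigma$.
Since different selected sets of level $j$ are disjoint, the edges $\{x,z\}$ and $\{y,z\}$ lie in selected sets of level greater than $j$.
Then, the addresses of $x$, $y$ and $z$ have the same first $j+1$ letters.
This is impossible, as $x$ and $y$ receive different letters at level $j$.
Hence, $C\subset\sigma$.

\medskip
Lemma~\ref{lem:resolution} now gives a fan for which $\Lambda$ is non-singular and $K$ is a flag complex containing $L$.
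The $b^{N-1}\ge3$ selected sets of level $0$ are pairwise disjoint facets of $K$, and $K$ inherits (3) from $L$.
\end{proof}

\section{Real toric varieties associated to universal complexes}\label{sec:universal}
In this section, we apply Theorem~\ref{thm:transfer} with the largest possible group of matrices $A_g$ in \eqref{eq:sym}.
We use the following notation.
\begin{itemize}
\item $\Omega_n=\Z_2^n\setminus\{0\}$: the set of vertices.
\item $U_n$: the \emph{universal complex} \cite{DJ}, whose simplices are the linearly independent subsets of $\Omega_n$.
\item $\Lambda_n$: the matrix whose column indexed by $v\in\Omega_n$ is $v$ itself.
\item $G=\GL_n(\Z_2)$: the group of symmetries, acting on $\Omega_n$.
\item $\sigma_0=\{\e_1,\ldots,\e_n\}$: the standard basis.
\end{itemize}
The group $G$ preserves $\ker\Lambda_n$, since it preserves linear relations among vectors, and the sets $g\sigma_0$ are exactly the facets of $U_n$.
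Thus, it remains to study the characteristic matrices of $U_n$ over another prime field.

\subsection{The lifting problem}
The next lemma is the mod $3$ form of Ayzenberg's example \cite{Ayz} (see also \cite{BV}).
We give a direct proof, which needs no computer.

\begin{lem}\label{lem:U4}
The complex $U_4$ has no non-singular characteristic matrix over $\Z_3$ with $4$ rows.
\end{lem}
\begin{proof}
Suppose that $\varphi\colon\Omega_4\to\Z_3^4$ is such a matrix.
By a \emph{line} or a \emph{plane} we mean the set of non-zero vectors in a subspace of $\Z_2^4$ of dimension $2$ or $3$, respectively.
We first show that $\varphi$ maps every line into a $2$-dimensional subspace.

Let $\ell=\{a,b,c\}$ be a line, and let $\Pi_1,\Pi_2,\Pi_3$ be the planes containing it.
Exactly four hyperplanes of $\Z_3^4$ contain $\varphi(a)$ and $\varphi(b)$, and for $x\notin\ell$, the vector $\varphi(x)$ lies in exactly one of them.
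If $x\in\Pi_i\setminus\ell$ and $y\in\Pi_j\setminus\ell$ with $i\ne j$, then $\{a,b,x,y\}$ is a basis, so $\varphi(x)$ and $\varphi(y)$ lie in different ones.
Hence, at least two of the three sets $\varphi(\Pi_i\setminus\ell)$ meet only one of the four hyperplanes.
For such $i$, the set $\varphi(\Pi_i\setminus\{c\})$ lies in a hyperplane.

Letting $c$ range over $\ell$, we obtain at least six pairs $(i,c)$ with this property.
Since $3+1+1<6$, at least two indices $i$ occur more than once.
If $i$ occurs with both $c$ and $c'$, then the two hyperplanes coincide, because the five points of $\Pi_i\setminus\{c,c'\}$ include three independent vectors.
So $\varphi(\Pi_i)$ lies in a hyperplane $H_i$.
For two such indices $i\ne j$, we have $H_i\ne H_j$, since $\Pi_i\cup\Pi_j$ contains a basis.
Therefore, $\varphi(\ell)$ lies in the $2$-dimensional subspace $H_i\cap H_j$.

It remains to recall why the Fano plane is not realizable over $\Z_3$.
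By the above and by non-singularity, $\varphi(\e_1+\e_2+\e_3)=f_1+f_2+f_3$, where $f_i$ is a non-zero multiple of $\varphi(\e_i)$.
For $\{i,j,k\}=\{1,2,3\}$, the non-zero vector $\varphi(\e_i+\e_j)$ lies in
\[
\langle f_i,f_j\rangle\cap\langle f_k,\,f_1+f_2+f_3\rangle=\langle f_i+f_j\rangle .
\]
The three vectors $f_i+f_j$ are independent over $\Z_3$, while the three vectors $\e_i+\e_j$ form a line.
This is a contradiction.
\end{proof}

\begin{thm}\label{thm:lifting}
For every $n\ge4$, there is a flag simple $n$-polytope which supports a small cover but no quasitoric manifold.
The small cover can be taken to be the real toric variety of a projective simplicial fan, and it is aspherical.
Consequently, the lifting problem has an affirmative answer in dimension $n$ if and only if $n\le3$.
\end{thm}
\begin{proof}
The link of $\{\e_5,\ldots,\e_n\}$ in $U_n$ contains $U_4$.
By Lemma~\ref{lem:U4}, $U_n$ has no non-singular characteristic matrix over $\Z_3$ with $n$ rows.
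Apply Theorem~\ref{thm:transfer} with $p=3$ and $r=n$, and let $P$ be the simple polytope dual to $K$.
Then, $M^\R(K,\Lambda)$ is an aspherical small cover over $P$.
The characteristic matrix of a quasitoric manifold over $P$ would reduce modulo $3$ to a matrix excluded by Theorem~\ref{thm:transfer}(3).

The case $n\le3$ is well known.
A square matrix of size at most $3$ with entries $0$ and $1$ has determinant of absolute value at most $2$.
Hence, lifting the entries of a non-singular mod $2$ matrix to the integers $0$ and $1$ gives a non-singular integral matrix.
\end{proof}

\begin{rem}
The polytopes are very large.
For $n=4$, we have $|\Omega_4|=15$ and $|G|=20160$, and the proof of Theorem~\ref{thm:transfer} may be run with $N=7\cdot10^6$ on a set of $15\cdot5^N$ points.
We have not tried to minimize these numbers.
By \cite{CJV}, any counterexample has at least $n+5$ facets, and we do not determine the least possible value of $m-n$.
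\end{rem}

\subsection{Buchstaber numbers}
Let $P$ be a simple $n$-polytope with $m$ facets and with dual complex $K$.
The \emph{Buchstaber number} $s(P)$ is the largest dimension of a subtorus of $T^m$ acting freely on the moment-angle complex of $K$.
The \emph{real Buchstaber number} $s_\R(P)$ is the largest rank of a subgroup of $\Z_2^m$ acting freely on $\RZ_K$.
Equivalently, $m-s(P)$ and $m-s_\R(P)$ are the least numbers of rows of non-singular characteristic matrices of $K$ over $\Z$ and $\Z_2$, respectively (see \cite{Ayz,Ero}).
Thus, $s(P)\le s_\R(P)\le m-n$, and the first inequality is strict for the polytopes in Theorem~\ref{thm:lifting}.
To make the difference large, we reduce to Lemma~\ref{lem:U4} by a density argument.

\begin{lem}\label{lem:Un}
If $d\ge0$ and $n\ge26d+19$, then $U_n$ has no non-singular characteristic matrix over $\Z_3$ with $n+d$ rows.
\end{lem}
\begin{proof}
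Suppose that $\varphi\colon\Omega_n\to\Z_3^{n+d}$ is such a matrix.
There are $2^{n^2}\prod_{i=1}^n(1-2^{-i})>2^{n^2-2}$ ordered bases of $\Z_2^n$, and the image of each spans a subspace of codimension $d$.
There are at most $3^{d(n+d)}\le3^{2dn}$ such subspaces.
Hence, for one of them, say $W$, the set $B=\varphi^{-1}(W)$ contains at least $2^{n^2-2}3^{-2dn}$ ordered bases.
In particular, $B$ spans $\Z_2^n$, and $|B|\ge2^{n-1}3^{-2d}$.
Put $\delta=|B|/2^{n+1}$, so that $3^{-2d}/4\le\delta<1$.

We show that $B$ contains a coset of a $4$-dimensional subspace, by the standard proof of Szemer\'edi's cube lemma.
Start with $B_0=B$ and $V_0=0$.
Let $t\le3$, and suppose that $B_t\subset B$ is a union of cosets of a $t$-dimensional subspace $V_t$, with $|B_t|\ge2^{n+1}\delta^{2^t}$.
Since $3^{16}<2^{26}$, we have
\[
|B_t|\ge2^{n+1}\delta^{8}\ge2^{n-15}3^{-16d}\ge16\ge2|V_t| .
\]
It follows that
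\[
\sum_{h\notin V_t}|B_t\cap(B_t+h)|=|B_t|^2-|V_t|\,|B_t|\ge\tfrac12|B_t|^2 .
\]
So there is $h\notin V_t$ such that $B_{t+1}=B_t\cap(B_t+h)$ has at least $|B_t|^2/2^{n+1}\ge2^{n+1}\delta^{2^{t+1}}$ elements.
This set is a union of cosets of $V_{t+1}=V_t+\langle h\rangle$.
After four steps, we obtain a coset $v+V\subset B$ with $\dim V=4$.

As $0\notin B$, we have $v\notin V$.
Since $B$ spans $\Z_2^n$, there is a subset $C\subset B$ with $n-4$ elements which contains $v$ and projects to a basis of $\Z_2^n/V$.
For every basis $u_1,\ldots,u_4$ of $V$, the set $C\cup\{v+u_1,\ldots,v+u_4\}$ is a basis of $\Z_2^n$ contained in $B$, so $\varphi$ maps it to a basis of $W$.
Therefore,
\[
V\setminus\{0\}\longrightarrow W/\langle\varphi(C)\rangle\cong\Z_3^4,\qquad u\longmapsto\varphi(v+u),
\]
is a non-singular characteristic matrix of $U_4$, contrary to Lemma~\ref{lem:U4}.
\end{proof}

\begin{thm}\label{thm:gap}
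If $d\ge0$ and $n\ge26d+19$, then there is a flag simple $n$-polytope $P$ which supports a small cover and satisfies
\[
s_\R(P)-s(P)>d .
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:Un}, we can apply Theorem~\ref{thm:transfer} with $p=3$ and $r=n+d$.
The polytope $P$ dual to $K$ has $s_\R(P)=m-n$.
If $s(P)\ge m-n-d$, then $K$ has a non-singular integral characteristic matrix with $n+d$ rows, and its reduction modulo $3$ contradicts Theorem~\ref{thm:transfer}(3).
\end{proof}

\section{Real toric manifolds associated to simplicial wedges}\label{sec:wedge}
Theorem~\ref{thm:lifting} leaves the possibility that every small cover is homeomorphic to the real locus of a quasitoric manifold over a different polytope.
In this section, we exclude this by passing to a small cover whose cohomology ring determines its polytope.

Let $M^\R(K,\Lambda)$ be an $n$-dimensional small cover, where $K$ has vertex set $[m]$, and let $\row(\Lambda)\subset\Z_2^m$ be the row space of $\Lambda$.
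Let $R$ be the symmetric algebra of $(\ker\Lambda)^*=\Z_2^m/\row(\Lambda)$, which is a polynomial ring in $m-n$ variables.
We write $x_v\in R$ for the linear form given by the $v$th coordinate.
By \cite[Theorem~4.14]{DJ},
\begin{equation}\label{eq:ring}
H^*(M^\R(K,\Lambda);\Z_2)\cong R\Big/\Bigl(\,\prod_{v\in\tau}x_v \Bigm| \tau\text{ is a minimal non-face of }K\Bigr).
\end{equation}
The listed products form a \emph{minimal} set of generators of the ideal.
Indeed, the corresponding monomials minimally generate the Stanley--Reisner ideal $I_K$.
The rows of $\Lambda$ form a regular sequence on the Cohen--Macaulay ring $\Z_2[K]$, so the ideal $\Theta$ which they generate satisfies $I_K\cap\Theta=\Theta I_K$.

For a positive integer $k$, let $K(k)$ be the simplicial complex on $[m]\times[k]$ whose minimal non-faces are the sets $\tau\times[k]$, where $\tau$ is a minimal non-face of $K$.
It is an iterated \emph{simplicial wedge} of $K$, and is the boundary complex of a simplicial polytope of dimension $n+m(k-1)$ \cite{BBCG,CP}.
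The link of $[m]\times\{2,\ldots,k\}$ in $K(k)$ is $K$.
Let $\Lambda(k)$ be a matrix with independent rows whose kernel is the diagonal copy of $\ker\Lambda$ in $(\Z_2^m)^k$.
No non-zero vector of this kernel is supported on a simplex, so $\Lambda(k)$ is non-singular.
Hence,
\[
M(k)=M^\R(K(k),\Lambda(k))
\]
is a small cover.
Its ring $R$ is the same as before, and the linear form of the vertex $(v,i)$ is $x_v$.

\begin{lem}\label{lem:powers}
Let $f_1,\ldots,f_t$ be linearly independent quadratic forms in $\Z_2[y_1,\ldots,y_l]$, where $t\ge1$, and let $q>2^{l+1}$ be a power of $2$.
Then, $F=\sum_i f_i^{\,q+1}$ is non-zero, and if it is a product of linear forms, then $t=1$.
\end{lem}
\begin{proof}
Put $\beta(z,y)=\sum_if_i(z)f_i(y)$, so that $F=\beta(y^q,y)$.
Since $q>2$, distinct monomials of bidegree $(2,2)$ remain distinct under the substitution $z=y^q$.
As $\beta$ is a tensor of rank $t$, we have $F\ne0$.

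Suppose that $F$ is a product of linear forms.
Any non-zero linear form $\ell$ can be taken as a coordinate, and then its exponent in each monomial of $F$ is $aq+b$ for some $0\le a,b\le2$.
Hence, its multiplicity in $F$ is $a_\ell q+b_\ell$ with $0\le a_\ell,b_\ell\le2$.
Comparing degrees, we obtain $q\sum a_\ell+\sum b_\ell=2q+2$.
Since $\sum b_\ell<2^{l+1}<q$, both sums are equal to $2$.
Thus, $F=g^qh$ for the quadratic forms $g=\prod\ell^{a_\ell}$ and $h=\prod\ell^{b_\ell}$.
It follows that $\beta(z,y)=g(z)h(y)$, and so $t=1$.
\end{proof}

\begin{thm}\label{thm:homotopy}
There is a small cover whose graded mod $2$ cohomology ring is not isomorphic to that of the real locus of any quasitoric manifold.
In particular, it is not homotopy equivalent to any such real locus.
\end{thm}
\begin{proof}
Let $(K,\Lambda)$ be the pair in the proof of Theorem~\ref{thm:lifting} for some $n\ge4$.
A non-zero element of $\row(\Lambda)$ cannot vanish on a whole facet, and $K$ has three pairwise disjoint facets.
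Hence, such an element has at least three non-zero entries, and the forms $x_1,\ldots,x_m$ are non-zero and distinct.

Take $k=q+1$, where $q>2^{m-n+1}$ is a power of $2$.
Since $K$ is flag, \eqref{eq:ring} gives $H^*(M(k);\Z_2)\cong R/I$, where $I$ is minimally generated by the elements $(x_ux_v)^k$ for the non-edges $\{u,v\}$ of $K$.
The quadratic forms $x_ux_v$ are linearly independent, by the minimality in \eqref{eq:ring} for $K$ itself.

Let $M^\R(K',\Lambda')$ be any small cover with the same graded cohomology ring as $M(k)$.
We claim that $K'\cong K(k)$.
The number of vertices is the sum of the dimension and the first mod $2$ Betti number, so $K'$ has $mk$ vertices.
The isomorphism identifies the symmetric algebras on the first cohomology groups, and hence we may regard the linear forms $x'_w$ of the vertices of $K'$ as elements of $R$.
Then, the products $\prod_{w\in\tau}x'_w$ over the minimal non-faces $\tau$ of $K'$ minimally generate $I$.
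As $I$ is generated in degree $2k$, they form a basis of its part of degree $2k$.
By Lemma~\ref{lem:powers}, each of them is equal to a single $(x_ux_v)^k$, and therefore each non-edge of $K$ occurs exactly once.

Every vertex $v$ of $K$ belongs to a non-edge, because $K$ is flag and is not a cone.
By unique factorization, at least $k$ vertices $w$ of $K'$ satisfy $x'_w=x_v$.
As $K'$ has $mk$ vertices, there are exactly $k$ of them for each $v$.
The minimal non-face corresponding to $\{u,v\}$ must then consist of all $w$ with $x'_w\in\{x_u,x_v\}$.
This proves the claim.

If $M^\R(K',\Lambda')$ were the real locus of a quasitoric manifold, then $K(k)$ would have a non-singular integral characteristic matrix with $n+m(k-1)$ rows.
Its link $K$ would have one with $n$ rows, contrary to the choice of $K$.
\end{proof}

\end{document}
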